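\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\bC}{\overline{\mathscr{C}}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Fusion Rules of a Family of Spherical Categories at Every Parameter}
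\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Ryba computed the fusion rule of the Yang-Baxter relation planar algebra $\sC$ over $\mathbb{C}(q)$. We compute the fusion rule of the associated non-degenerate spherical category at every complex value of the parameter for which $\sC$ is defined. The answer is given by decomposition numbers of Hecke algebras when $q^2$ has odd order, by cup diagrams when $q^2$ has even order, and by a noncommutative product of binary words when $q=0,\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The planar algebras of Jones \cite{Jon} allow one to present spherical categories by generators and relations. While classifying those with a single generator and a Yang-Baxter relation, Liu \cite{Liu} found a one-parameter family $\sC$. Over $\mathbb{C}(q)$ it is semisimple, with one simple object $X_\lambda$ for each Young diagram $\lambda$. Liu and Ryba \cite{LR} proved that the product in its Grothendieck ring $\cG$ is
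\begin{equation}\label{Equ: generic}
X_\mu X_\nu=\sum_\lambda R_{\mu,\nu}^\lambda X_\lambda,\qquad
R_{\mu,\nu}^\lambda=\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^\mu c_{\beta',\gamma}^\nu c_{\alpha,\gamma}^\lambda .
\end{equation}
Here $c$ denotes a Littlewood-Richardson coefficient and $\beta'$ is the transpose of $\beta$.

Our aim is to remove the assumption that $q$ is generic. The relations of $\sC$ make sense for every non-zero complex value of the circle parameter $\delta=i(q+q^{-1})/(q-q^{-1})$, that is, at every
\[
q=\zeta\in\mathbb{C}\cup\{\infty\},\qquad \zeta^4\neq1 .
\]
Let $\sC_\zeta$ be the resulting spherical category and $\bC_\zeta$ its quotient by the kernel of the trace pairing. We determine the indecomposable objects and the fusion rule of $\bC_\zeta$ for all $\zeta$, in Theorems \ref{Thm: odd fusion}, \ref{Thm: even fusion} and \ref{Thm: zero fusion}. For $\zeta\neq0,\infty$, we write $e\in\{3,4,\ldots,\infty\}$ for the order of $\zeta^2$.

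In \S\ref{Sec: specializations}, we match the indecomposable objects of $\sC_\zeta$ with the indecomposable projective modules of Hecke algebras. We attach to each object a character in $\cG$, and we split the tensor product with one string by the eigenvalues of a Murphy operator. For $\zeta\neq0,\infty$, the indecomposable objects $T_\lambda$ are labelled by $e$-regular Young diagrams.

In \S\ref{Sec: odd}, we take $e$ odd or infinite. Then $\bC_\zeta=\sC_\zeta$, although this category is not semisimple when $e$ is finite. Theorem \ref{Thm: odd fusion} gives the multiplicity of $T_\lambda$ in $T_\mu\otimes T_\nu$ as a sum of non-negative terms,
\begin{equation}\label{Equ: odd}
\sum_{\alpha,\beta,\eta,\gamma} b_{\alpha,\beta}^\mu\, C_{\beta,\eta}\, b_{\eta,\gamma}^\nu\, a_{\alpha,\gamma}^\lambda .
\end{equation}
The numbers $a$ and $b$ describe induction and restriction of projective Hecke modules, and $C$ is a twisted Cartan matrix. For $e=\infty$ this is \eqref{Equ: generic}.

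In \S\ref{Sec: even}, we take $e=2n$. Theorem \ref{Thm: cups} expresses the character of $T_\lambda$ by a cup diagram whenever all hooks of $\lambda$ are shorter than $2n$. This suffices to decompose in $\sC_\zeta$ the product of any two indecomposable objects that survive in $\bC_\zeta$ (Theorem \ref{Thm: even product}). The quotient $\bC_\zeta$ is a fusion category, and by Theorem \ref{Thm: even fusion} its fusion coefficients are
\begin{equation}\label{Equ: even}
N_{\mu,\nu}^\lambda=\sum_{\kappa\sim\lambda}(-1)^{\inv(\kappa)}\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^\mu c_{\beta',\gamma}^\nu c_{\alpha,\gamma}^\kappa .
\end{equation}
The relation $\sim$ and the number $\inv$ are defined in Notation \ref{Not: cups}.

In \S\ref{Sec: zero}, we take $\zeta=0$ or $\infty$. The indecomposable objects other than the unit are now labelled by words in $0$ and $1$. By Theorem \ref{Thm: zero fusion}, the fusion rule of both $\sC_\zeta$ and $\bC_\zeta$ is multiplicity-free and noncommutative. For words $u,v$ and letters $a,b$,
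\begin{equation}\label{Equ: zero}
T_{ua}\otimes T_{bv}\cong T_{ua0bv}\oplus T_{ua1bv}\oplus
\begin{cases}T_{uav},&a=b,\\ T_u\otimes T_v,&a\neq b.\end{cases}
\end{equation}

Thus, unless $e$ is even, we also obtain the whole fusion rule of $\sC_\zeta$. For even $e$, we do not determine the characters of the $T_\lambda$ having a hook of length at least $e$. These objects vanish in $\bC_\zeta$.

At $\zeta=\exp(\pi i/(2N+2))$, the category $\bC_\zeta$ is that of Liu's subfactor planar algebra $\sC^N$. Its simple objects and principal graph were found in \cite{Liu}. It underlies the quantum subgroups of $SU(N)_{N+2}$, whose fusion rules were asked for by Xu and left open in \cite{LR}; see \cite{Xu} for examples of small rank and \cite{EK,EW} for related work. Formula \eqref{Equ: even} is an analogue of the alternating sum of Goodman and Wenzl \cite{GW}. The method of \S\ref{Sec: even} is modelled on the work of Comes and Wilson on Deligne's category \cite{CW}, and the cup diagrams are those of Brundan and Stroppel \cite{BS}. We expect the even part of $\bC_0$ to be related to the Delannoy category \cite{HSS} and its planar versions \cite{PD}. We neither prove nor use such a relation, and we claim no priority for that part.

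\section{Yang-Baxter relation planar algebras and their specializations}\label{Sec: specializations}

We write $X$ for one string, $\emptyset$ for the unit object, $\cup\colon\emptyset\to X^2$ and $\cap\colon X^2\to\emptyset$ for the duality maps, and $U=\cup\circ\cap$. For a 2-box $x$, let $x_j$ be $x$ placed on the strings $j,j+1$. The one-click rotation of $x$ is
\[
\cF(x)=(\cap\otimes1\otimes1)(1\otimes x\otimes1)(1\otimes1\otimes\cup).
\]

\begin{definition}[\cite{Liu}]
The unshaded planar algebra $\sC$ has circle parameter\footnote{This is the value in \cite{Liu}. The value $q+q^{-1}$ in \cite[Definition 2.1]{LR} is a misprint.} $\delta=i(q+q^{-1})/(q-q^{-1})$. It is generated by a 2-box $R$ subject to
\[
\cF(R)=\iota R,\qquad \cap\circ R=0,\qquad R^2=1-\delta^{-1}U,
\]
and the Yang-Baxter relation displayed in \cite[Definition 2.1]{LR}. Here $\iota=\pm i$, and the sign will play no role. The Yang-Baxter relation identifies the two triangles formed by three $R$'s, up to a power of $i$ and a combination of diagrams with one $R$ whose coefficients lie in $\delta^{-2}\mathbb{Z}[i]$.
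\end{definition}

Consider the orthogonal idempotents
\[
p^0=\tfrac12(1-\delta^{-1}U+R),\qquad p^1=\tfrac12(1-\delta^{-1}U-R).
\]
They are exchanged by $\cF^2$ and by the automorphism $R\mapsto-R$ of $\sC$. Put $\sC_r=\End(X^r)$, and let $\sI_r$ be the ideal spanned by morphisms that factor through lower powers of $X$. Regard each $R$ as a crossing. A diagram is \emph{reduced} if it has no closed strings or self-crossings, and any two strings cross at most once. Besides \eqref{Equ: generic}, we use the following results over $\mathbb{C}(q)$ from \cite{Liu}; see also \cite[\S2]{LR}.

\begin{itemize}
\item[(F1)] Any choice of one reduced diagram for each pairing of the boundary points is a basis of $\hom(X^r,X^s)$.
\item[(F2)] The category is spherical and split semisimple. The product $X_\mu\otimes X$ is the sum of the $X_\lambda$ such that $\lambda$ differs from $\mu$ by one cell. The dimension of $X_\lambda$ is the following product over the hook lengths $h$ of $\lambda$:
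\[
\langle\lambda\rangle=\prod_h i\,\frac{q^h+q^{-h}}{q^h-q^{-h}} .
\]
\item[(F3)] The idempotents $p_j=p^1_j$ generate a copy $H_r$ of the Hecke algebra. Its relations are $p_jp_k=p_kp_j$ for $|j-k|>1$ and
\[
p_jp_{j+1}p_j-p_{j+1}p_jp_{j+1}=(q+q^{-1})^{-2}(p_j-p_{j+1}).
\]
We have $\sC_r=\sI_r\oplus H_r$, and $\hom(X_\lambda,X^r)$ is the Specht module $S^\lambda$ for $|\lambda|=r$. The image of the antisymmetrizer of $H_r$ is $X_{1^r}$.
\end{itemize}

The relations allow us to remove curls and bigons and to perform the third Reidemeister move, up to units and diagrams with fewer crossings. So any basis in (F1) spans all diagrams over $\mathbb{C}[\delta^{\pm1}]$, and the planar algebra with the same presentation over this ring has free box spaces. Since $(q+q^{-1})^{-2}=(1+\delta^{-2})/4$, the algebra $H_r$ is defined over the same ring. The product of the $p_j$ along a reduced word is a unit times a reduced permutation diagram, plus diagrams with fewer crossings. Hence $\sC_r=\sI_r\oplus H_r$ holds over $\mathbb{C}[\delta^{\pm1}]$.

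\begin{notation}
Fix $\zeta\in\mathbb{C}\cup\{\infty\}$ with $\zeta^4\neq1$. Let $\cO$ be the completed local ring of $\mathbb{P}^1$ at $q=\zeta$, and $\KK$ its fraction field. Extending scalars to $\cO$, $\KK$ and the residue field $\mathbb{C}$, and adding direct sums and summands, we obtain Krull-Schmidt categories $\sC_\cO$, $\sC_\KK$ and $\sC_\zeta$. A morphism $f$ of $\sC_\zeta$ is \emph{negligible} if $fg$ has trace zero for all $g$. The negligible morphisms form a tensor ideal, and $\bC_\zeta$ is the quotient by it.

Idempotents and isomorphisms lift over $\cO$. So every object $M$ of $\sC_\zeta$ has a lift to $\sC_\cO$, unique up to isomorphism, which we also call $M$. Its \emph{character} $\ch M\in\cG$ is the class of its image $M_\KK$ in $\sC_\KK$. This defines a ring homomorphism $\ch\colon\cG_\zeta\to\cG$ on the split Grothendieck ring $\cG_\zeta$ of $\sC_\zeta$. Hom spaces over $\cO$ are free, so
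\begin{equation}\label{Equ: hom}
\dim\hom_{\sC_\zeta}(M,M')=\dim\hom_{\sC_\KK}(M_\KK,M'_\KK).
\end{equation}
The \emph{degree} of an indecomposable object is the least $r$ such that it is a summand of $X^r$.
\end{notation}

Let $H_r(\zeta)$ be the specialization of $H_r$. Suppose that $M$ is the image of an idempotent $f$ on $X^r$ in $\sC_\zeta$, and let $\bar f\in H_r(\zeta)$ be its class modulo $\sI_r$. We call $H_r(\zeta)\bar f$ the \emph{top} of $M$.

\begin{proposition}\label{Prop: top}
Taking tops is a bijection from the indecomposable objects of degree $r$ to the indecomposable projective $H_r(\zeta)$-modules. For a summand $M$ of $X^r$, the multiplicities of the objects of degree $r$ in $M$ are those of their tops in the top of $M$. For $|\lambda|=r$, the coefficient of $X_\lambda$ in $\ch M$ is the multiplicity of $S^\lambda$ in the lift of the top to $\KK$. The top of a tensor product is induced from the tops of the factors.
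\end{proposition}

\begin{proof}
An indecomposable object has a local endomorphism ring. So a primitive idempotent lies in $\sI_r$ exactly when its image is a summand of a lower power of $X$. The remaining conjugacy classes of primitive idempotents correspond to those of $\sC_r/\sI_r$. This proves the first two statements. Both numbers in the third are the rank of a lift of $\bar f$ on $S^\lambda$, by (F3). The last follows from $\overline{f\otimes g}=\bar f\otimes\bar g$.
\end{proof}

From here to the end of \S\ref{Sec: even}, assume $\zeta\neq0,\infty$. A Young diagram is \emph{$e$-regular} if it does not have $e$ equal non-zero rows. By \cite{DJ}, such diagrams $\lambda$ label the indecomposable projective modules of the algebras $H_r(\zeta)$. Identifying $S^\mu$ with the Schur function $s_\mu$, their lifts have characters
\[
P_\lambda=\sum_\mu d_{\mu,\lambda}s_\mu ,
\]
where $d_{\lambda,\lambda}=1$, and $d_{\mu,\lambda}=0$ unless $\lambda$ dominates $\mu$. By Ariki's theorem \cite{Ari}, the decomposition numbers $d_{\mu,\lambda}$ are computed by the algorithm of Lascoux, Leclerc and Thibon \cite{LLT}. Let $T_\lambda$ be the corresponding indecomposable object. By Proposition \ref{Prop: top},
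\begin{equation}\label{Equ: leading}
\ch T_\lambda=\sum_\mu d_{\mu,\lambda}X_\mu+(\text{terms with fewer cells}).
\end{equation}
In particular, objects of $\sC_\zeta$ are determined by their characters.

The following operator is Liu's Murphy operator \cite{Liu}. We construct it in full, since we need it over $\cO$. The \emph{content} of a cell is its column index minus its row index.

\begin{lemma}\label{Lem: Murphy}
There is an endomorphism $\tau_M$ of $M\otimes X$, natural in $M\in\sC_\cO$, with the following property over $\KK$. If $\lambda$ is $\mu$ with a cell of content $k$ added, then $\tau$ acts by $q^{2k}$ on $X_\lambda\subset X_\mu\otimes X$, and by $-q^{2k}$ on $X_\mu\subset X_\lambda\otimes X$.
\end{lemma}

\begin{proof}
Put $z=q-q^{-1}$ and $[2]=q+q^{-1}$, which are units of $\cO$, and define
\[
\sigma=\tfrac z2(1-\iota U)+\tfrac{[2]}2R,\qquad \rho=\sigma+\iota zU .
\]
These are $q-[2]p^1$ and $[2]p^0-q^{-1}$, in some order. By (F3) and the automorphism $R\mapsto-R$, each satisfies the braid relation and $x-x^{-1}=z$. Since $\cF$ exchanges $1$ and $U$, we get $\cF(\sigma)=\iota\sigma^{-1}$ and $\cF^{-1}(\rho)=-\iota\rho^{-1}$. Isotopy gives
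\[
x_1(1\otimes\cup)=\cF(x)_2(\cup\otimes1),\qquad(\cap\otimes1)x_2=(1\otimes\cap)\cF(x)_1 .
\]
Therefore
\begin{align*}
\sigma_2\sigma_1(1\otimes\cup)&=\iota(\cup\otimes1),&(\cap\otimes1)\sigma_2\sigma_1&=\iota(1\otimes\cap),\\
\rho_1\rho_2(\cup\otimes1)&=\iota^{-1}(1\otimes\cup),&(1\otimes\cap)\rho_1\rho_2&=\iota^{-1}(\cap\otimes1).
\end{align*}
All morphisms are generated by $\cup$, $\cap$ and either one of $\sigma,\rho$. These identities and the braid relations thus show that
\[
\iota^{r/2}\rho_1\cdots\rho_r\colon X^r\otimes X\to X\otimes X^r,\qquad
\iota^{-r/2}\sigma_r\cdots\sigma_1\colon X\otimes X^r\to X^r\otimes X
\]
are natural in $X^r$. Define $\tau_{X^r}=\sigma_r\cdots\sigma_1\rho_1\cdots\rho_r$ and extend it to sums and summands. Modulo $\sI_{r+1}$ this is the Jucys-Murphy element of $H_{r+1}$, which gives the eigenvalue $q^{2k}$.

The space $\hom(X_\mu,X_\mu\otimes X\otimes X)$ has a basis indexed by the summands $X_\lambda$ of $X_\mu\otimes X$. The operators $y=\tau_{X_\mu}\otimes1$ and $y'=\tau_{X_\mu\otimes X}$ are diagonal in this basis. Their entries $t,t'$ at $\lambda$ are the two eigenvalues in the statement. With $\sigma,\rho,U$ acting on the last two strings, we have $y'=\sigma y\rho$. The equations $\sigma^{-1}y'=y\rho$ and $y'\rho^{-1}=\sigma y$ read
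\[
\sigma y'-y\sigma=zy'+\iota z\,yU,\qquad y'\sigma-\sigma y=zy'-\iota z\,y'U .
\]
The two left sides have the same diagonal entries, so $(t+t')U_{\lambda,\lambda}=0$. The entry $U_{\lambda,\lambda}$ is the partial trace of the projection onto $X_\lambda$, namely $\langle\lambda\rangle/\langle\mu\rangle\neq0$. Hence $t'=-t$.
\end{proof}

As $\cO$ is complete, the generalized eigenspace decomposition of $\tau_M$ at $q=\zeta$ lifts to $\cO$. We obtain additive functors $B_x$, $x\in\mathbb{C}^\times$, with $M\otimes X=\bigoplus_xB_xM$. On characters they act by
\begin{equation}\label{Equ: B}
B_xX_\mu=\sum_{\zeta^{2k}=x}X_{\mu+\square}+\sum_{-\zeta^{2k}=x}X_{\mu-\square},
\end{equation}
where $k$ is the content of the added or removed cell $\square$.

\section{Characters and Fusion Rules for the Case of Odd or Infinite Order}\label{Sec: odd}

In this section $e$ is odd or infinite. Equivalently, $-1$ is not a power of $\zeta^2$.

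\begin{theorem}\label{Thm: odd characters}
We have $\ch T_\lambda=\sum_\mu d_{\mu,\lambda}X_\mu$ for every $e$-regular $\lambda$. Moreover, $\bC_\zeta=\sC_\zeta$.
\end{theorem}

\begin{proof}
By \eqref{Equ: B}, each $B_x$ either only adds cells or only removes cells. So all diagrams in the character of $B_{x_r}\cdots B_{x_1}\emptyset$ have the same size. Each $T_\lambda$ is a summand of such an object, and the first statement follows from \eqref{Equ: leading}.

By \eqref{Equ: hom}, there are no non-zero morphisms between indecomposable objects of different degrees. Let $Z_r$ be the sum of the summands of degree $r$ in $X^r$. Then $\End(Z_r)=H_r$ over $\cO$, and it suffices to show that the trace pairing on this algebra is perfect.

The categorical trace is $\sum_\lambda\langle\lambda\rangle\chi^\lambda$, where $\chi^\lambda$ is the character of $S^\lambda$. The standard symmetrizing trace of $H_r$ is $t=\sum_\lambda\chi^\lambda/m_\lambda$. Here the Schur element $m_\lambda$ is a power of $q$ times $\prod_h(q^h-q^{-h})/(q-q^{-1})$; see \cite{GP}. The pairing defined by $t$ is perfect over $\cO$. So the categorical trace is $x\mapsto t(gx)$ for a central element $g$ of $H_r$ over $\cO$. On $S^\lambda$, this element acts by $\langle\lambda\rangle m_\lambda$, which is a unit times $\prod_h(q^{2h}+1)$, and hence a unit. Therefore $g$ is invertible over $\cO$.
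\end{proof}

\begin{notation}
For $e$-regular Young diagrams, define $a$, $b$ and $C$ by
\[
P_\alpha P_\gamma=\sum_\lambda a_{\alpha,\gamma}^\lambda P_\lambda,\qquad
P_\mu(x,y)=\sum_{\alpha,\beta}b_{\alpha,\beta}^\mu P_\alpha(x)P_\beta(y),\qquad
C_{\beta,\eta}=\sum_\kappa d_{\kappa,\beta}\,d_{\kappa',\eta}.
\]
These are non-negative integers, because induction and restriction between $H_r\otimes H_s$ and $H_{r+s}$ preserve projective modules.
\end{notation}

\begin{theorem}\label{Thm: odd fusion}
The multiplicity of $T_\lambda$ in $T_\mu\otimes T_\nu$ is given by \eqref{Equ: odd}. If $e=\infty$, then $\sC_\zeta$ is semisimple with the fusion rule \eqref{Equ: generic}.
\end{theorem}

\begin{proof}
Identify $\cG$ linearly with the symmetric functions by $X_\lambda\mapsto s_\lambda$. Then $\ch T_\lambda=P_\lambda$. Write $f(x,y)=\sum f_{(1)}(x)f_{(2)}(y)$, and let $[\,\cdot\,,\cdot\,]$ be the bilinear form with $[s_\beta,s_\eta]=\delta_{\beta',\eta}$. By \eqref{Equ: generic}, the product of $f$ and $g$ in $\cG$ is
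\[
\sum\,[f_{(2)},g_{(1)}]\,f_{(1)}g_{(2)} .
\]
Take $f=P_\mu$ and $g=P_\nu$, and use $[P_\beta,P_\eta]=C_{\beta,\eta}$. This gives \eqref{Equ: odd}. If $e=\infty$, then $P_\lambda=s_\lambda$, and semisimplicity follows from \eqref{Equ: hom}.
\end{proof}

For finite $e$, the algebra $H_e(\zeta)$ is not semisimple, so neither is $\sC_\zeta$.

\section{Cup Diagrams and Fusion Rules for the Case of Even Order}\label{Sec: even}

In this section $e=2n$, so $n\geq2$ and $\zeta^{2n}=-1$. We write $h(\lambda)$ for the largest hook length of $\lambda$, with $h(\emptyset)=0$.

\subsection{Cup Diagrams and Characters}

\begin{notation}\label{Not: cups}
Fix $0\leq m\leq2n$. Let $\YY_m$ be the set of Young diagrams with at most $m$ rows and at most $2n-m$ columns. A diagram $\lambda$ lies in some $\YY_m$ exactly when $h(\lambda)<2n$.

For $\lambda\in\YY_m$, place beads at the positions $\lambda_k+m+1-k$, $1\leq k\leq m$, of $\{1,\ldots,2n\}$. Adding a cell of content $j-m$ moves a bead from $j$ to $j+1$. The hook lengths are the distances from an empty position to a bead on its right. Label each place $j\in\{1,\ldots,n\}$ as follows.
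\[
\begin{array}{c|cccc}
\text{beads at}&j\text{ and }j+n&\text{neither}&j\text{ only}&j+n\text{ only}\\ \hline
\text{label}&\wedge&\vee&\circ&\times
\end{array}
\]
Write $\kappa\sim\lambda$ if $\kappa,\lambda\in\YY_m$ have their $\circ$'s in the same places and their $\times$'s in the same places. They then have equally many $\wedge$'s. Let $\inv(\kappa)$ be the number of pairs consisting of a $\vee$ and a $\wedge$ to its right.

Match the $\vee$'s and $\wedge$'s of $\lambda$ as opening and closing brackets, leaving any excess unmatched. The matched pairs are the \emph{cups} of $\lambda$. Let $F(\lambda)$ be the set of diagrams obtained by exchanging the two labels of each cup in some subset of the cups. Each exchange moves beads to the left, so all these diagrams are contained in $\lambda$.
\end{notation}

\begin{lemma}\label{Lem: dimension}
Let $\lambda\in\YY_m$. The order of vanishing of $\langle\lambda\rangle$ at $\zeta$ is the number of $\times$'s. We have $h(\lambda)<n$ if and only if $\lambda$ has no $\times$ and no cup.
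\end{lemma}

\begin{proof}
For $0<h<2n$, the factor in (F2) has a simple zero if $h=n$, and is a unit otherwise. The hooks of length $n$ correspond to the $\times$'s. A hook of length at least $n$ is an empty position $j$ together with a bead at $k+n$, where $j\leq k\leq n$. Such a pair exists exactly when there is a $\times$, or a $\vee$ to the left of a $\wedge$.
\end{proof}

\begin{theorem}\label{Thm: cups}
For $\lambda\in\YY_m$, we have $\ch T_\lambda=\sum_{\kappa\in F(\lambda)}X_\kappa$.
\end{theorem}

\begin{proof}
Denote the sum by $Q_\lambda$. By \eqref{Equ: leading}, it suffices to construct an indecomposable object with character $Q_\lambda$.

For $1\leq j<2n$, write $B_j$ for the functor $B_x$ with $x=\zeta^{2(j-m)}$. By \eqref{Equ: B}, it acts on diagrams in $\YY_m$ by two moves. One moves a bead from $j$ to $j+1$. The other moves a bead from $j'+1$ to $j'$, where $j'=j\pm n$ lies in $\{1,\ldots,2n-1\}$; it is absent for $j=n$. Both moves preserve $\YY_m$. If $w_k\in\{0,1\}$ is the number of beads at $k$, then both change the vector $(w_k-w_{k+n})_{1\leq k\leq n}$ by the same amount. So $B_j$ takes a $\sim$-class into a single $\sim$-class.

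For $j<n$ and $\ast\in\{\vee,\wedge\}$, the effect on the labels at $j,j+1$ includes
\begin{equation}\label{Equ: moves}
\begin{array}{llll}
B_j\colon&({\circ},{\ast})\mapsto({\ast},{\circ}),&({\ast},{\times})\mapsto({\times},{\ast}),&({\circ},{\times})\mapsto({\vee},{\wedge})+({\wedge},{\vee}),\\[2pt]
B_{j+n}\colon&({\ast},{\circ})\mapsto({\circ},{\ast}),&({\times},{\ast})\mapsto({\ast},{\times}),&({\vee},{\wedge}),\ ({\wedge},{\vee})\mapsto({\circ},{\times}).
\end{array}
\end{equation}

We use induction on the number of cups. Suppose that $\lambda$ has none. Then its $\wedge$'s precede its $\vee$'s, so it has strictly fewer cells than any other diagram in its class. Build $\lambda$ one cell at a time, with contents $j_1-m,\ldots,j_r-m$. The diagrams in the character of $B_{j_r}\cdots B_{j_1}\emptyset$ lie in the class of $\lambda$ and have at most $r$ cells. Exactly one term has $r$ cells. So this character is $X_\lambda$, as required.

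Next suppose that $\lambda$ and $\tilde\lambda$ differ by exchanging a $\circ$ or $\times$ with an adjacent $\vee$ or $\wedge$. By \eqref{Equ: moves}, there are functors $B,B'$ that induce inverse bijections between their classes, with $BQ_\lambda=Q_{\tilde\lambda}$. Let $T$ be indecomposable with character $Q_\lambda$. Then $B'BT\cong T$, and $B'$ kills no non-zero summand of $BT$. So $BT$ is indecomposable. Hence the statements for $\lambda$ and $\tilde\lambda$ are equivalent.

If $\lambda$ has a cup, we may therefore assume that an innermost cup joins adjacent places $j,j+1$. Replace its labels by $(\circ,\times)$ to get $\lambda^-$, and let $T=T_{\lambda^-}$. The other cups are unchanged. By induction and \eqref{Equ: moves},
\[
\ch B_jT=Q_\lambda,\qquad B_{j+n}B_jT\cong T\oplus T .
\]
Let $S$ be a non-zero summand of $B_jT$ over $\cO$. Let $\pi\in\End(T\otimes X)$ be a projection onto $S$ that kills the other $B_xT$. For $\mu\in F(\lambda^-)$, write $B_jX_\mu=X_{\mu^{(1)}}+X_{\mu^{(2)}}$. As $Q_\lambda$ is multiplicity-free, the partial trace of $\pi$ acts on $X_\mu\subset T_\KK$ by
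\[
\sum_{k\,:\,X_{\mu^{(k)}}\subset S_\KK}\frac{\langle\mu^{(k)}\rangle}{\langle\mu\rangle}.
\]
This scalar lies in $\cO$, since the partial trace is an endomorphism of $T$ over $\cO$. By Lemma \ref{Lem: dimension}, each of the two possible terms has a pole. So $S_\KK$ contains both $X_{\mu^{(1)}}$ and $X_{\mu^{(2)}}$, or neither.

It follows that $B_{j+n}S$ is a non-zero summand of $T\oplus T$ whose character has even coefficients. Since $\ch T$ is multiplicity-free, this summand is all of $T\oplus T$. Thus $S_\KK$ contains every $X_{\mu^{(k)}}$, and $S=B_jT$. So $B_jT$ is indecomposable.
\end{proof}

\subsection{Fusion Rules}

\begin{notation}
For $\kappa\sim\lambda$, let $\ell_j$ be the number of $\vee$'s of $\kappa$ in the places $1,\ldots,j$, minus the same number for $\lambda$. Put $p_{\kappa,\lambda}=0$ if some $\ell_j$ is negative. Otherwise let $p_{\kappa,\lambda}$ count the labellings of the cups of $\lambda$ by non-negative integers such that
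\begin{enumerate}
\item the label of a cup is at least that of any cup enclosing it;
\item an innermost cup with left end $j$ has label at most $\ell_j$.
\end{enumerate}
\end{notation}

These numbers are the values at $1$ of the polynomials of Lascoux and Sch\"utzenberger \cite{LS}. The matrix in Theorem \ref{Thm: cups} is inverted by them \cite[Corollary 5.4]{BS}:
\begin{equation}\label{Equ: inverse}
X_\kappa=\sum_{\lambda\sim\kappa}(-1)^{\inv(\kappa)-\inv(\lambda)}p_{\kappa,\lambda}\sum_{\eta\in F(\lambda)}X_\eta .
\end{equation}

\begin{theorem}\label{Thm: even product}
Suppose that $\mu_1+\mu_1'+\nu_1+\nu_1'\leq2n$, and take $m=\mu_1'+\nu_1'$. In $\sC_\zeta$, the object $T_\mu\otimes T_\nu$ is a direct sum of objects $T_\lambda$ with $\lambda\in\YY_m$. The multiplicity of $T_\lambda$ is
\[
\sum_{\kappa\sim\lambda}(-1)^{\inv(\kappa)-\inv(\lambda)}p_{\kappa,\lambda}\sum_{\tilde\mu\in F(\mu)}\ \sum_{\tilde\nu\in F(\nu)}R_{\tilde\mu,\tilde\nu}^\kappa .
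\]
\end{theorem}

\begin{proof}
If $R_{\tilde\mu,\tilde\nu}^\kappa\neq0$, then $c_{\alpha,\gamma}^\kappa\neq0$ for some $\alpha\subseteq\mu$ and $\gamma\subseteq\nu$. So $\kappa_1\leq\mu_1+\nu_1$ and $\kappa'_1\leq m$, and $\kappa\in\YY_m$. Expand $\ch T_\mu\ch T_\nu$ by Theorem \ref{Thm: cups} and \eqref{Equ: generic}. Then use \eqref{Equ: inverse} to write the result in terms of the $\ch T_\lambda$. Characters determine objects, so the theorem follows.
\end{proof}

\begin{theorem}\label{Thm: even fusion}
The category $\bC_\zeta$ is a fusion category whose simple objects are the $T_\lambda$ with $h(\lambda)<n$. For simple objects $T_\mu,T_\nu,T_\lambda$, take $m=\mu_1'+\nu_1'$. The multiplicity $N_{\mu,\nu}^\lambda$ of $T_\lambda$ in $T_\mu\otimes T_\nu$ is given by \eqref{Equ: even} if $\lambda\in\YY_m$, and is zero otherwise.
\end{theorem}

\begin{proof}
First consider $\lambda\in\YY_m$ for any $m$. If $h(\lambda)<n$, then $\ch T_\lambda=X_\lambda$ and $T_\lambda$ has non-zero dimension, by Lemma \ref{Lem: dimension}. By \eqref{Equ: hom}, these objects have only scalar endomorphisms, and no non-zero morphisms between distinct ones.

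If $\lambda$ has a $\times$, then $\langle\kappa\rangle$ vanishes at $\zeta$ for all $\kappa\in F(\lambda)$. An endomorphism of $T_\lambda$ over $\cO$ acts on each $X_\kappa$ by an element of $\cO$, so its trace vanishes at $\zeta$. Hence $T_\lambda=0$ in $\bC_\zeta$. If $\lambda$ has a cup, the proof of Theorem \ref{Thm: cups} exhibits $T_\lambda$ as a summand of $T_{\lambda^-}\otimes X^k$, where $\lambda^-$ has a $\times$. Again $T_\lambda=0$ in $\bC_\zeta$.

Theorem \ref{Thm: even product} applies whenever $h(\mu),h(\nu)<n$. So in $\bC_\zeta$ the direct sums of the $T_\lambda$ with $h(\lambda)<n$ are closed under tensor products and summands. They include $X$, and hence all objects. Finally, these diagrams have no cups. So $F(\mu)=\{\mu\}$, $F(\nu)=\{\nu\}$, $\inv(\lambda)=0$ and $p_{\kappa,\lambda}=1$ in Theorem \ref{Thm: even product}.
\end{proof}

\begin{example}
Take $n=3$, $\mu=(1,1)$ and $\nu=(2)$, so $m=3$. The generic product is
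\[
X_{(1,1)}X_{(2)}=X_{(3,1)}+X_{(2)}+X_{(2,1,1)}+X_{(1,1)}+X_\emptyset .
\]
The five terms have labels ${\circ}{\vee}{\wedge}$, ${\circ}{\wedge}{\vee}$, ${\vee}{\wedge}{\circ}$, ${\wedge}{\vee}{\circ}$ and ${\circ}{\circ}{\circ}$. Thus $T_{(1,1)}\otimes T_{(2)}\cong T_{(3,1)}\oplus T_{(2,1,1)}\oplus T_\emptyset$ in $\sC_\zeta$, and only the unit survives in $\bC_\zeta$.
\end{example}

\begin{corollary}
For simple objects of $\bC_\zeta$ with $h(\lambda)+h(\mu)+h(\nu)<2n$, we have $N_{\mu,\nu}^\lambda=R_{\mu,\nu}^\lambda$. This bound is sharp for every $n\geq3$.
\end{corollary}

\begin{proof}
Suppose that $c_{\alpha,\gamma}^\kappa\neq0$ with $\alpha,\gamma\neq\emptyset$. The inequalities $\kappa_1\leq\alpha_1+\gamma_1$ and $\kappa'_1\leq\alpha'_1+\gamma'_1$ cannot both be equalities. Indeed, a Littlewood-Richardson tableau of shape $\kappa/\alpha$ and weight $\gamma$ would have all its $1$'s in the first row, and also a $1$ in the first column. It follows that $h(\kappa)\leq h(\mu)+h(\nu)$ whenever $R_{\mu,\nu}^\kappa\neq0$.

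If $\kappa\sim\lambda$ and $\kappa\neq\lambda$, some places $j<k$ carry $(\wedge,\vee)$ in $\lambda$ and $(\vee,\wedge)$ in $\kappa$. Then $h(\lambda)\geq n+j-k$ and $h(\kappa)\geq n+k-j$. So $h(\kappa)\geq2n-h(\lambda)$, and only $\kappa=\lambda$ contributes to \eqref{Equ: even}.

For sharpness, take $\mu=(1,1)$ and $\nu=\lambda=(n-1)$. Then $R_{\mu,\nu}^\lambda=1$, and this term is cancelled by $\kappa=(n,1)$.
\end{proof}

\section{Fusion Rules for the Case $q=0,\infty$}\label{Sec: zero}

In this section $\zeta=0$ or $\infty$, so $\delta^2=-1$. Every $\langle\lambda\rangle$ lies in $\cO$ and takes the value $\delta^{|\lambda|}$ at $\zeta$. By (F3), $H_r(\zeta)$ is the $0$-Hecke algebra. Its simple modules are one-dimensional, and each $p_j$ may act by $0$ or $1$ independently \cite{Nor}.

By Proposition \ref{Prop: top}, the indecomposable objects of degree $r\geq1$ are therefore labelled by the words $w=w_1\cdots w_{r-1}$ in $0$ and $1$. The object $T_w$ occurs once in $X^r$, and $p^{w_j}_j$ acts by $1$ on the associated simple module. The empty word $\varepsilon$ labels $X$. We use an extra symbol $\emptyset$, of degree $0$, for the unit object.

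\begin{definition}
Put $\bar a=1-a$ for a letter $a$. Let $w^\dn$ and ${}^\dn w$ be $w$ without its last and first letter, respectively, with $\varepsilon^\dn={}^\dn\varepsilon=\emptyset$. On the free abelian group spanned by $\emptyset$ and the words, define a bilinear product with unit $\emptyset$ by
\[
u*v=u0v+u1v+L(u,v),
\]
where
\[
L(u,\varepsilon)=u^\dn,\qquad L(\varepsilon,v)={}^\dn v,\qquad L(ua,av)=uav,\qquad L(ua,\bar av)=u*v .
\]
\end{definition}

We unwind the recursion. Let $u,v$ have degrees $r,s$, and let $1\leq k\leq\min(r,s)$. Terms of degree $r+s-2k$ occur in $u*v$ exactly when $u=u'x$ and $v=x^\dagger v'$, where $x$ has $k-1$ letters and $x^\dagger$ is its reversed complement. These terms are
\begin{equation}\label{Equ: unwound}
u'^{\dn}\ \text{ if }v'=\varepsilon;\qquad {}^\dn v'\ \text{ if }u'=\varepsilon;\qquad
\sum_{c\in\{a,b\}}u''cv''\ \text{ if }u'=u''a,\ v'=bv''.
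\end{equation}
In particular, $u*v$ is multiplicity-free.

\begin{lemma}\label{Lem: associative}
For all words $u,v$, we have $(u*v)*\varepsilon=u*(v*\varepsilon)$.
\end{lemma}

\begin{proof}
Write $\bullet$ for the formal sum of the two letters, so that $w*\varepsilon=w{\bullet}+w^\dn$. If $v=\varepsilon$, then both sides equal $u{\bullet}{\bullet}+2u+u^\dn*\varepsilon$. If $v=bv'$, then after cancelling $u{\bullet}v{\bullet}+u{\bullet}v^\dn$ we must show
\[
L(u,v)*\varepsilon=L(u,v{\bullet})+L(u,v^\dn).
\]
If $u$ is empty or ends in $b$, both sides equal $uv'{\bullet}+(uv')^\dn$. If $u=u'\bar b$, this is the lemma for the shorter words $u',v'$.
\end{proof}

\begin{lemma}\label{Lem: upper}
The category $\bC_\zeta$ is semisimple, and its simple objects are the indecomposable objects of $\sC_\zeta$ of non-zero dimension. If $T_u,T_v,T_w$ have non-zero dimension, then the multiplicity of $T_w$ in $T_u\otimes T_v$ is at most the coefficient of $w$ in $u*v$.
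\end{lemma}

\begin{proof}
Lift a nilpotent endomorphism of $M\in\sC_\zeta$ to $\cO$. Its eigenvalues on each $\hom(X_\lambda,M_\KK)$ have positive valuation. As $\langle\lambda\rangle\in\cO$, its categorical trace vanishes at $\zeta$. So nilpotent endomorphisms have trace zero, which for a spherical category implies the first statement \cite{EO}.

For the second, we work in $\bC_\zeta$ and adapt the triangle argument of \cite{LR}. We may assume that $u,v$ have degrees $r,s\geq1$. Let $f_u$ be the projection of $X^r$ onto $T_u$. It is killed by all morphisms to or from lower powers of $X$. Every endomorphism of $X^r$ multiplies it by a scalar, and $p_j^{u_j}f_u=f_up_j^{u_j}=f_u$.

The space $\hom(T_u\otimes T_v,T_w)$ is spanned by the elements $f_wD(f_u\otimes f_v)$, with one reduced diagram $D$ for each pairing. The boundary points form three groups. If a pairing joins two points of one group, draw an innermost such string close to the boundary. The element then factors through a lower power in that group, so it is zero. For any other pairing, we can draw all crossings inside permutation diagrams attached to the three groups. So the space is zero unless $w$ has degree $r+s-2k$ with $0\leq k\leq\min(r,s)$, and then it is spanned by
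\[
t=f_w(1^{\otimes(r-k)}\otimes\cap_k\otimes1^{\otimes(s-k)})(f_u\otimes f_v).
\]
Here $\cap_k$ consists of $k$ nested caps.

Suppose that $t\neq0$. We can slide the idempotents $p^0,p^1$ along adjacent parallel strings, and sliding around the caps exchanges them. Since $p^0p^1=0$, this forces $w\in\{u0v,u1v\}$ for $k=0$. For $k\geq1$, it forces $u=u'x$, $v=x^\dagger v'$ and the form of $w$ in \eqref{Equ: unwound}, apart from the condition $c\in\{a,b\}$.

It remains to exclude $a=b\neq c$. In that case $t$ contains, around its outermost cap, the diagram
\[
t_0=p^c(1\otimes\cap\otimes1)(p^a\otimes p^a).
\]
The objects $T_0,T_1$ are the images of $p^0,p^1$ and have dimension $-1$. By the spanning argument, $t_0$ spans $\hom(T_a\otimes T_a,T_c)$. Likewise $t_1=(p^a\otimes p^a)(1\otimes\cup\otimes1)p^c$ spans $\hom(T_c,T_a\otimes T_a)$. Since $\delta^2=-1$, the element
\[
\delta^{-1}\cF(p^a)=\tfrac12(1+\delta^{-1}U\pm R)
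\]
is an idempotent. Hence
\[
t_0t_1=p^c\,\cF^{-1}\bigl(\cF(p^a)^2\bigr)\,p^c=\delta\,p^cp^ap^c=0 .
\]
So $T_c$ is not a summand of $T_a\otimes T_a$. By semisimplicity $t_0=0$, and then $t=0$.
\end{proof}

\begin{theorem}\label{Thm: zero fusion}
Every indecomposable object of degree $r$ has dimension $\delta^r$, and so remains non-zero and becomes simple in $\bC_\zeta$. In both $\sC_\zeta$ and $\bC_\zeta$, the multiplicity of $T_w$ in $T_u\otimes T_v$ is the coefficient of $w$ in $u*v$. In particular, \eqref{Equ: zero} holds.
\end{theorem}

\begin{proof}
Identify $w$ with the class of $T_w$, and write $u\cdot v$ for the product in $\cG_\zeta$. We prove by induction on $r$ that the dimension formula holds in degrees at most $r$, and that $u\cdot v=u*v$ in total degree at most $r$. This is clear for $r=1$.

Let $u,v$ be words of total degree $r+1$. The simple $H_{r+1}(\zeta)$-modules whose restriction is labelled by $(u,v)$ are those labelled by $u0v$ and $u1v$. By Proposition \ref{Prop: top} and Frobenius reciprocity, the part of $u\cdot v$ of degree $r+1$ is $u0v+u1v$. The other summands have smaller degree, hence non-zero dimension. By Lemma \ref{Lem: upper},
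\begin{equation}\label{Equ: inequality}
u\cdot v\leq u*v\quad\text{coefficientwise.}
\end{equation}

If $v=\varepsilon$, then equality holds. Indeed, $T_u$ is a summand of $T_{u^\dn}\otimes X$, so $T_{u^\dn}$ is a summand of $T_u\otimes X$ by Frobenius reciprocity in $\bC_\zeta$. If $v\neq\varepsilon$, put $x=v^\dn$. The case just proved, the induction hypothesis and Lemma \ref{Lem: associative} give
\[
u\cdot(x0+x1+x^\dn)=(u\cdot x)\cdot\varepsilon=(u*x)*\varepsilon=u*(x0+x1+x^\dn).
\]
Since $u\cdot x^\dn=u*x^\dn$, the inequality \eqref{Equ: inequality} is an equality for both $x0$ and $x1$.

It remains to compute the dimensions in degree $r+1$. By induction, $L(u,v)$ has dimension $\delta^{r-1}=-\delta^{r+1}$. Therefore
\[
\dim T_{u0v}+\dim T_{u1v}=2\delta^{r+1}.
\]
Thus $\dim T_w-\delta^{r+1}$ changes sign whenever one letter of $w$ is changed, and it suffices to find one $w$ for which it vanishes.

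Let $\sigma_j=q-(q+q^{-1})p_j$ be the standard Hecke generators, and let $\ell$ be the length function on $S_{r+1}$. The antisymmetrizer of $H_{r+1}$ is
\[
\Bigl(\sum_{g}q^{-2\ell(g)}\Bigr)^{-1}\sum_{g}(-q)^{-\ell(g)}\sigma_g .
\]
It is defined over $\cO$. For $\zeta=\infty$, this holds because $q^{-1}\sigma_j$ is. For $\zeta=0$, multiply both sums by $q^{r(r+1)}$ and use that $q\sigma_j$ is defined over $\cO$. By (F3), its image has character $X_{1^{r+1}}$. This image is therefore indecomposable, of degree $r+1$ and dimension $\delta^{r+1}$.
\end{proof}

\begin{remark}
We have $T_0\otimes X\cong T_{00}\oplus T_{01}\oplus X$ and $X\otimes T_0\cong T_{00}\oplus T_{10}\oplus X$. So $\cG_\zeta$ is noncommutative at $\zeta=0,\infty$. At every other parameter it is commutative, since it embeds in $\cG$ by \eqref{Equ: leading}.
\end{remark}

\end{document}
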